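\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\vv}{\mathrm{v}}

\title[Non-uniqueness for all subcritical powers]{Non-uniqueness of normalized NLS ground states on compact metric graphs in the whole subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact metric graph, normalized NLS ground states are known to be non-unique at some mass when the power $p$ is close enough to $6$. We prove that this happens for every $p\in(2,6)$ and almost every choice of the edge lengths, on all graphs other than the segment, the circle and the figure-eight. On these three graphs, ground states with the same mass and different frequencies exist if and only if $p>(13+\sqrt{57})/4$. For arbitrary lengths, we obtain non-uniqueness above a threshold that depends only on the number of edges, and we show that in general this threshold must exceed $(13+\sqrt{57})/4$.
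\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the range of powers for which the nonlinear Schr\"odinger (NLS) energy on a compact metric graph has two ground states with the same mass and different frequencies.

Let $\G$ be a \emph{compact graph}, that is, a connected metric graph with finitely many edges, each of finite length. Loops and multiple edges are allowed. For $p\in(2,6)$ and $\mu>0$, a \emph{(normalized) ground state} with mass $\mu$ is a real function attaining
\[
\EE_{p,\G}(\mu):=\inf\left\{E_p(u)\,:\,u\in H^1(\G),\ \|u\|_2^2=\mu\right\},\qquad E_p(u):=\frac12\|u'\|_2^2-\frac1p\|u\|_p^p .
\]
Ground states exist for all such $p$ and $\mu$ by \cite[Theorem 1.1]{D18}. Up to sign they are strictly positive, and they solve
\begin{equation}\label{eq:nls}
u''+u^{p-1}=\lambda u
\end{equation}
on the edges, with Kirchhoff conditions at the vertices. The \emph{frequency} $\lambda$ is given by
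\begin{equation}\label{eq:L}
\lambda=\LL_p(u):=\frac1\mu\left[\Big(1-\frac2p\Big)\|u\|_p^p-2E_p(u)\right].
\end{equation}
Non-uniqueness that cannot be ascribed to symmetries is detected by the set
\[
Z_{p,\G}:=\left\{\mu>0\,:\,\text{there are ground states $u,\tilde u$ with mass $\mu$ and }\LL_p(u)\ne\LL_p(\tilde u)\right\}.
\]

Working on noncompact graphs, Dovetta, Serra and Tilli \cite{DST20} showed that this set is at most countable and built a graph on which it is non-empty. Agostinho, Correia and Tavares \cite{ACT} then found that it is non-empty on the $\mathcal T$-graph for $p$ near $6$. The general result for compact graphs is due to Dovetta \cite[Theorem 1.1]{D25}: \emph{for every compact $\G$ there is $p_\G<6$ such that $Z_{p,\G}\neq\emptyset$ for all $p\in[p_\G,6)$}. An analogue for planar polygons is in \cite{DSTe}. The proof perturbs the case $p=6$ and gives no estimate of $p_\G$. Recently, Dovetta and Guo \cite{DG} asked whether the phenomenon is confined to this perturbative regime, and proved that on a segment $Z_{p,\G}=\emptyset$ for $p$ sufficiently close to $2$ \cite[Theorem 1.5]{DG}. This leaves the question:
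\begin{equation}\label{Q1}
\text{given a compact graph $\G$, for which $p\in(2,6)$ is }Z_{p,\G}\neq\emptyset\,?\tag{Q1}
\end{equation}

Our main result says that, as a rule, the answer is: for all of them. Vertices of degree two do not affect the problem, so we always remove them, except for one on the circle. The \emph{figure-eight} consists of two loops at one vertex. If $\Gamma$ is a finite connected combinatorial graph with $N$ edges and $\ell\in(0,\infty)^N$, we write $\Gamma_\ell$ for the compact graph with edge lengths $\ell$.

\begin{theorem}\label{thm:gen}
Assume that $\Gamma$ is not the segment, the circle or the figure-eight. Then there is an open set $\Omega\subset(0,\infty)^N$, whose complement has measure zero, such that
\[
Z_{p,\Gamma_\ell}\neq\emptyset\qquad\text{for every }\ell\in\Omega\text{ and every }p\in(2,6).
\]
More precisely, for all such $\ell$ and $p$ there is a mass at which a constant and a non-constant function are both ground states, and their frequencies differ.
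\end{theorem}

The condition defining $\Omega$ is linear-spectral and independent of $p$: an eigenfunction $\varphi$ of the first positive Laplace eigenvalue must satisfy $\int_\G\varphi^3\ne0$.

The three excluded graphs are true exceptions, and on them we answer \eqref{Q1} exactly. Set
\[
p_*:=\frac{13+\sqrt{57}}4=5.137\ldots
\]

\begin{theorem}\label{thm:seg}
Let $\G$ be a segment, a circle or a figure-eight, with arbitrary lengths, and let $p\in(2,6)$. Then $Z_{p,\G}\neq\emptyset$ if and only if $p>p_*$. Moreover, if $p\le p_*$, the ground state on a segment is unique at every mass, up to sign and reflection.
\end{theorem}

Thus the two unquantified ranges of \cite{D25} and \cite{DG} extend until they meet. Together, Theorems \ref{thm:gen}--\ref{thm:seg} settle \eqref{Q1} for every topology and almost every metric. Next, without any restriction on the metric, we show that $p_\G$ can be chosen independently of the lengths. A \emph{pendant} is an edge with a vertex of degree one, a \emph{bridge} is an edge whose removal disconnects the graph, and $|\G|$ is the total length.

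\begin{theorem}\label{thm:unif}
\textup{(i)} For every $N$ there is $p_N<6$ such that $Z_{p,\G}\ne\emptyset$ for every $p\in(p_N,6)$ and every compact graph $\G$ with at most $N$ edges.

\textup{(ii)} If $\G$ has a pendant of length $l$, or if $\G$ has no bridge and has an edge of length $l$, then $Z_{p,\G}\neq\emptyset$ whenever
\[
0<6-p\le\frac1{12\log(10|\G|/l)}.
\]
\end{theorem}

In view of Theorems \ref{thm:gen}--\ref{thm:seg}, one may suspect that the segment is the worst case:
\begin{equation}\label{Q2}
\text{is $Z_{p,\G}\neq\emptyset$ for every compact $\G$ and every }p\in(p_*,6)\,?\tag{Q2}
\end{equation}
Our last result shows that this is false. It also shows that the null set in Theorem \ref{thm:gen} cannot be dispensed with.

\begin{theorem}\label{thm:ex}
Let $\G_\delta$ be the segment $[0,\pi]$ with two loops of length $\delta$ attached at $\pi/4$ and $3\pi/4$. For every small $\delta>0$ there is $\eta>0$ such that $Z_{p,\G_\delta}=\emptyset$ whenever $|p-p_*|<\eta$.
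\end{theorem}

We do not know whether the numbers $p_N$ can be taken bounded away from $6$.

Let us comment on the proofs. Unlike \cite{ACT,D25}, we mostly look for non-uniqueness at the mass where constants cease to be ground states. The mass where they cease to be \emph{local} minimizers was found in \cite{CDS}. That a cubic term separates two such thresholds is a classical idea, going back to Landau's theory of phase transitions. Our Proposition \ref{prop:crit} is modelled on Rothaus' alternative for logarithmic Sobolev inequalities \cite{R}, and the corresponding transcritical bifurcations on graphs are discussed in \cite{G}. The main work for Theorem \ref{thm:gen} is to show that $\int\varphi^3$ cannot vanish on an open set of lengths (see \cite{A} for general genericity results on the vertex data of eigenfunctions).

The number $p_*$ is where the bifurcation from constants on a segment changes direction. With the exponent shifted by one, it also arises in the local bifurcation analysis of \cite{Yam}. The point of Theorem \ref{thm:seg} is that this local threshold is the global one. To prove it we compute the Laplace transform of the period function of \eqref{eq:nls}, which yields a quantitative form of the monotonicity of the period established in \cite{Yag,BDL}. Theorem \ref{thm:unif}(i) rests on the asymptotic analysis of \cite{D25} and on the duality between action and energy of \cite{DST23}.

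\smallskip
Section \ref{sec:prel} collects known facts and gives a criterion for non-uniqueness. Sections \ref{sec:gen}, \ref{sec:seg}, \ref{sec:unif} and \ref{sec:ex} contain the proofs of the four theorems, in this order.

\medskip
{\bf Notation.} Throughout, $q:=p-2$, and $\nu=\nu(\G)$ is the first positive eigenvalue of $-d^2/dx^2$ on $\G$ with Kirchhoff conditions. Domains of integration are omitted when they are clear.

\section{Preliminaries and a criterion for non-uniqueness}\label{sec:prel}

For $L>0$, the map $u\mapsto L^{-2/q}u(\cdot/L)$ takes the ground states on $\G$ with mass $\mu$ onto those on $L\G$ with mass $L^{1-4/q}\mu$, and divides frequencies by $L^2$. So dilating $\G$ does not change whether $Z_{p,\G}$ is empty. We shall use the elementary inequality
\begin{equation}\label{eq:GN}
\|u\|_\infty^2\le |\G|^{-1}\|u\|_2^2+2\|u\|_2\|u'\|_2,\qquad u\in H^1(\G).
\end{equation}

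If $0\le u\in H^1(\G)$, its decreasing rearrangement $u^*$ on $[0,|\G|]$ has the same $L^r$ norms, and $\|(u^*)'\|_2\le\|u'\|_2$. If almost every value of $u$ is attained at least twice, then
\begin{equation}\label{eq:PS}
2\|(u^*)'\|_2\le\|u'\|_2
\end{equation}
(see \cite[Section 3]{AST}). This is always the case when $\G$ has no bridge. Correspondingly, by \cite{N,BaL},
\begin{equation}\label{eq:gap}
\nu\geq\pi^2/|\G|^2\quad\text{for every $\G$},\qquad \nu\ge4\pi^2/|\G|^2\quad\text{if $\G$ has no bridge}.
\end{equation}

Assume now that $|\G|=1$. For non-negative, non-constant $v\in H^1(\G)$ set
\[
Q_p(v):=\frac{pq}2\,\frac{\|v'\|_2^2\,\|v\|_2^{q}}{\|v\|_p^p-\|v\|_2^p},\qquad \kappa_p:=\inf_vQ_p(v).
\]
The denominator is positive by Jensen's inequality, and $Q_p$ is homogeneous of degree zero. If $v$ has mass $\mu$, then
\begin{equation}\label{eq:EQ}
E_p(v)-E_p(\sqrt\mu)=\frac12\|v'\|_2^2\left(1-\frac{q\mu^{q/2}}{Q_p(v)}\right).
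\end{equation}
Hence the constant $\sqrt\mu$ is a ground state if and only if $q\mu^{q/2}\le\kappa_p$. If $\varphi$ is an eigenfunction of $\nu$ with $\|\varphi\|_2=1$, then $\int\varphi=0$, and Taylor's formula gives
\begin{equation}\label{eq:cubic}
Q_p(1+s\varphi)=\nu\left(1-\frac{p-1}3\,s\int_\G\varphi^3+O(s^2)\right)\qquad\text{as }s\to0.
\end{equation}
In particular, $\kappa_p\le\nu$.

\begin{proposition}\label{prop:crit}
Let $|\G|=1$ and $p\in(2,6)$. If $\kappa_p<\nu$, then at the mass $\mu=(\kappa_p/q)^{2/q}>0$ there are a constant and a non-constant ground state, with different frequencies. If some eigenfunction $\varphi$ of $\nu$ satisfies $\int_\G\varphi^3\ne0$, then $\kappa_p<\nu$ for every $p\in(2,6)$.
\end{proposition}

\begin{proof}
The last claim follows from \eqref{eq:cubic}. For the first, let $Q_p(v_n)\to\kappa_p$ with $\|v_n\|_2=1$. By \eqref{eq:GN}, $\|v_n\|_p^p\le(1+2\|v_n'\|_2)^{q/2}$. Since $q<4$, the sequence is bounded in $H^1(\G)$. Up to a subsequence it converges weakly and uniformly to some $v\geq0$ with $\|v\|_2=1$.

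Suppose that $v\equiv1$, and set $w_n:=v_n-1$. Then $\int w_n=-\frac12\|w_n\|_2^2$, so that
\[
\|v_n\|_p^p-1=\Big(\frac{pq}2+o(1)\Big)\|w_n\|_2^2,\qquad \|w_n'\|_2^2\ge\nu\Big(\|w_n\|_2^2-\frac14\|w_n\|_2^4\Big).
\]
This gives $\kappa_p\ge\nu$, against our assumption. Therefore $v$ is not constant, and $Q_p(v)=\kappa_p>0$ by lower semicontinuity. By \eqref{eq:EQ}, both $\sqrt\mu$ and $\sqrt\mu\,v$ are ground states. As $\|v\|_p>1$, their frequencies differ by \eqref{eq:L}.
\end{proof}

\section{Generic edge lengths: proof of Theorem \ref{thm:gen}}\label{sec:gen}

In this section $\Gamma$ is as in Theorem \ref{thm:gen}, so that $N\geq2$ and no vertex has degree two. We put $k:=\sqrt{\nu(\Gamma_\ell)}$. Observe first that
\begin{equation}\label{eq:2pi}
k\ell_e<2\pi\qquad\text{for every edge }e.
\end{equation}
Indeed, let $g(s)=\cos(2\pi s/\ell_e)$ on $e$ and $g=1$ elsewhere. Its mean $\bar g$ is positive, so $\|g-\bar g\|_2^2>\ell_e/2$, whereas $\|g'\|_2^2=(2\pi/\ell_e)^2\ell_e/2$.

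We use the following theorem of Berkolaiko and Liu \cite{BL}, whose first part is due to Friedlander: \emph{if $\Gamma$ is not a circle, then for a dense set of lengths all eigenvalues are simple, and each eigenfunction either is non-zero at every vertex or is supported on a single loop.} An eigenfunction of $\nu$ supported on a loop $e$ would require $k\ell_e\in2\pi\N$, which \eqref{eq:2pi} excludes.

If all edges are parametrized by $[0,1]$, the eigenvalue problem is given by the forms $\sum_e\ell_e^{-1}\int_0^1|f_e'|^2$ and $\sum_e\ell_e\int_0^1f_e^2$ on a fixed space, and analytic perturbation theory applies (see \cite[Chapter VII]{K} and \cite[Section 3.1]{BK}). The set $\Omega_0$ of lengths for which $\nu$ is simple is open. Locally in $\Omega_0$, the number $k$ and a real eigenfunction $\varphi$ with $\|\varphi\|_2=1$ are analytic in $\ell$, and
\begin{equation}\label{eq:had}
\frac{\partial\nu}{\partial\ell_e}=-\frac1{\ell_e}\int_e\left(|\varphi'|^2+\nu\varphi^2\right).
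\end{equation}
Moreover, $\Omega_0$ has full measure. To see this, fix $\ell^0$ with simple spectrum. Along any line through $\ell^0$ the eigenvalues can be labelled as analytic functions. These are pairwise distinct at $\ell^0$, so they meet at countably many points at most, and it suffices to integrate in polar coordinates around $\ell^0$.

\begin{proposition}\label{prop:cubic}
The function $\ell\mapsto\int\varphi^3$ does not vanish identically on any ball contained in $\Omega_0$.
\end{proposition}

\begin{proof}
Suppose that it vanishes on a ball $U$. Shrinking $U$, we may assume by the theorem above that $\varphi$ is non-zero at all vertices for every $\ell\in U$. We reach a contradiction in four steps.

\smallskip
\emph{Step 1: vertex data.} Each edge $e$ has two ends, denoted $h$ and $\bar h$. We write $h\succ\vv$ if the end $h$ lies at the vertex $\vv$. Let $x_\vv:=\varphi(\vv)$, and let $ky_h$ be the derivative of $\varphi$ at $h$ in the direction entering the edge. The quantity $a_e:=\varphi^2+k^{-2}|\varphi'|^2$ is constant on $e$, and we also denote it by $a_h$. Thus
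\begin{equation}\label{eq:data}
a_h=x_\vv^2+y_h^2>0\quad\text{for }h\succ\vv,\qquad\qquad\sum_{h\succ\vv}y_h=0 .
\end{equation}
Testing the eigenvalue equation with $\varphi^2$ gives $k^2\int\varphi^3=2\int\varphi|\varphi'|^2$. Since $((\varphi')^3)'=-3k^2\varphi|\varphi'|^2$ on each edge, we obtain
\begin{equation}\label{eq:y3}
\int\varphi^3=\frac2{3k}\sum_hy_h^3 .
\end{equation}

The map $\ell\mapsto(x,y)$ is injective on $U$. Indeed, along $e$ the non-zero vector $(\varphi,\varphi'/k)$ rotates by the angle $k\ell_e\in(0,2\pi)$, so $(x,y)$ determines every $k\ell_e$. It then determines $k$ as well, because, choosing one end $h\succ \vv$ of each edge,
\[
k=k\|\varphi\|_2^2=\sum_e\int_0^{k\ell_e}(x_\vv\cos s+y_h\sin s)^2\,ds .
\]

\smallskip
\emph{Step 2: the differentials $da_e$ are linearly independent at some point of $U$.} Call a vertex \emph{balanced} if the ends at it can be grouped in pairs $\{h,h'\}$ with $y_h=-y_{h'}$. A balanced vertex has degree at least $4$. Each possible pairing holds on a closed subset of $U$. So, after shrinking $U$, there is a set $B$ of vertices that are balanced throughout $U$ with fixed pairings, while the other vertices are balanced nowhere in $U$.

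The pairings link the edges into $n$ edge-disjoint trails, of which $c$, say, are closed. Along each trail $\varphi$ is a $C^1$ solution of $\varphi''=-k^2\varphi$, and $a_e$ is constant. A closed trail uses as many pairs as it has edges, and an open trail uses one fewer. Hence
\begin{equation}\label{eq:count}
n=N-\frac12\sum_{\vv\in B}\deg(\vv)+c .
\end{equation}
Let $\Psi:U\to\R^{n+\#B}$ be the map that records the value of $a_e$ on each trail and the values $x_\vv$ for $\vv\in B$.

We claim that the fibres of $\Psi$ are at most countable. Let $\vv\notin B$ and write $y_h=\epsilon_h|y_h|$ with $\epsilon_h=\pm1$. By \eqref{eq:data}, $x_\vv^2$ is a zero of
\[
f(s)=\sum_{h\succ\vv}\epsilon_h\sqrt{a_h-s},\qquad s\le\min_{h\succ\vv}a_h .
\]
The functions $\sqrt{a-s}$ with distinct $a$ are linearly independent, as their expansions at $s=-\infty$ show. If $f\equiv0$, the signs would thus cancel among ends with equal $a_h$, and $\vv$ would be balanced. So $f\not\equiv 0$, and by analyticity $f$ has at most countably many zeros. Consequently $\Psi(\ell)$ leaves countably many possibilities for $x$, hence for $y$ by \eqref{eq:data}, hence for $\ell$ by Step 1. This proves the claim.

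By the constant rank theorem, applied where the rank is maximal, $\Psi$ has rank $N$ at some point. Therefore $n+\#B\ge N$, and \eqref{eq:count} gives
\begin{equation}\label{eq:c}
c\ge\sum_{\vv\in B}\Big(\frac{\deg(\vv)}2-1\Big)\geq\#B .
\end{equation}
Suppose that $B\ne\emptyset$. Then there is a closed trail $\mathcal C$. Along it $\varphi$ is a non-trivial periodic solution, so $k\sum_{e\in\mathcal C}\ell_e$ lies in $2\pi\N$ and is constant on $U$. By \eqref{eq:had}, $\partial k/\partial\ell_e\neq0$ for every $e$, so $\mathcal C$ contains all the edges. Hence $c=1$ and every vertex belongs to $B$. By \eqref{eq:c}, $\Gamma$ has a single vertex, of degree $4$. This is the figure-eight, which is excluded. Thus $B=\emptyset$ and $\Psi=(a_e)_e$, which proves Step 2.

\smallskip
\emph{Step 3: at that point, $\varphi$ is odd about the midpoint of every edge.} By \eqref{eq:y3}, $\sum_hy_h^3=0$ on $U$. Differentiating and using both relations in \eqref{eq:data}, we get
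\[
0=2\sum_hy_h^2\,dy_h=\sum_\vv\sum_{h\succ\vv}y_h\left(da_h-d(x_\vv^2)\right)=\sum_e(y_h+y_{\bar h})\,da_e .
\]
From now on $\ell$ is the point given by Step 2. Then $k\int_e\varphi=y_h+y_{\bar h}=0$ for every $e$. Put $\theta_e:=k\ell_e/2\in(0,\pi)$. Since $k\int_e\varphi$ equals $2\sin\theta_e$ times the value of $\varphi$ at the midpoint of $e$, this value is zero, and $\varphi$ is odd about the midpoint. As $x_\vv\ne0$, it follows that $\Gamma$ has no loops. Moreover $y_h=-x_\vv\cot\theta_e$, so that
\begin{equation}\label{eq:cot}
\sum_{e\text{ incident at }\vv}\cot\theta_e=0\qquad\text{for every vertex }\vv.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Let $\mathfrak q(f):=\|f'\|_2^2-\nu\|f\|_2^2$. Let $f_e(s)=\sin(\pi s/\ell_e)$ on $e$, extended by zero, so that $\mathfrak q(f_e)$ has the sign of $\pi/2-\theta_e$. If two edges had $\theta_e\ge\pi/2$, a non-trivial combination of the two functions $f_e$ would have zero mean and $\mathfrak q\le0$. It would be an eigenfunction of $\nu$ vanishing at the vertices, which is impossible since $\nu$ is simple. On the other hand, by \eqref{eq:cot} every vertex lies on an edge with $\theta_e\ge\pi/2$.

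Hence there is exactly one such edge, say $e=1$, and $\Gamma$ consists of two vertices joined by $N\geq3$ edges. By \eqref{eq:cot}, $-\cot\theta_1>\cot\theta_2>0$. So $\theta_1>\pi/2$ and $\sum_e\tan\theta_e>\tan\theta_1+\tan\theta_2>0$. Define $g(s):=\cos(ks-\theta_e)/\cos\theta_e$ on each edge $e$. This function equals $1$ at both vertices. Integration by parts shows that it is $\mathfrak q$-orthogonal to $f_1$ and that
\[
\mathfrak q(g)=-2k\sum_e\tan\theta_e<0 .
\]
Thus $\mathfrak q$ is negative definite on the plane spanned by $f_1$ and $g$. This plane contains a non-zero function with zero mean, contradicting the definition of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
The set $\Omega:=\{\ell\in\Omega_0:\int\varphi^3\ne0\}$ is open. It has full measure by Proposition \ref{prop:cubic}, because the zeros of a non-trivial analytic function on a ball form a null set. For $\ell\in\Omega$, dilate $\Gamma_\ell$ to unit length and apply Proposition \ref{prop:crit}.
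\end{proof}

\section{The three exceptional graphs: proof of Theorem \ref{thm:seg}}\label{sec:seg}

The positive non-constant periodic solutions of $w''=w-w^{p-1}$ are parametrized, up to translations, by $\sigma\in(0,\infty)$ through
\begin{equation}\label{eq:fi}
|w'|^2=w^2-\frac2pw^p-\frac qpe^{-\sigma}.
\end{equation}
Let $w_\sigma$ be the one with a maximum at $0$, and let $T(\sigma)$ be its half-period. Dots will denote derivatives in $\sigma$.

Integrating \eqref{eq:nls} shows that positive Neumann solutions on $[0,1]$ have $\lambda>0$. Hence the decreasing, non-constant ones are exactly the functions
\[
u_\sigma(x):=T^{2/q}w_\sigma(Tx),\qquad\text{with frequency }T^2\text{ and mass }\quad m(\sigma):=T^{4/q-1}\int_0^Tw_\sigma^2 .
\]
We shall prove that $m$ is increasing when $p\le p_*$. The key is the following estimate.

\begin{lemma}\label{lem:T}
Let $q^2\le10$ and $A:=\frac{(p-1)(p+2)}{24p}$. Then $T$ extends to a $C^1$ function on $[0,\infty)$ with $T(0)=\pi/\sqrt q$, and for every $\sigma>0$
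\begin{equation}\label{eq:T}
\frac{A}{1+\sigma^2/24}\int_0^\sigma T\ \le\ \sigma\dot T(\sigma)\ \le\ A\int_0^\sigma T .
\end{equation}
\end{lemma}

\begin{proof}
Write $\hat f(s)=\int_0^\infty e^{-st}f(t)\,dt$ for $s>0$.

\smallskip
\emph{Step 1: the Laplace transform of $T$.} Setting $w=e^{z-\sigma/p}$ turns \eqref{eq:fi} into
\[
|z'|^2=1-e^{-q\sigma/p}W(z),\qquad W(z):=\frac2pe^{qz}+\frac qpe^{-2z}\ge1 .
\]
So $T(\sigma)$ is the integral in $z$ of $(1-e^{-q\sigma/p}W)^{-1/2}$ over the set $\{W<e^{q\sigma/p}\}$. Let $r:=ps/q$, and let $\mathrm B$ be Euler's Beta function. Tonelli's theorem and the substitutions $\xi=e^{-q\sigma/p}W$ and $\xi=\frac2qe^{pz}$ give, respectively,
\[
\hat T(s)=\frac pq\,\mathrm B\Big(r,\frac12\Big)\int_\R W^{-r}dz,\qquad \int_\R W^{-r}dz=\frac1p\Big(\frac pq\Big)^r\Big(\frac q2\Big)^{2s/q}\mathrm B\Big(\frac{2s}q,s\Big).
\]
In terms of the Gamma function,
\begin{equation}\label{eq:lap}
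\hat T(s)=\frac{\sqrt\pi}q\Big(\frac pq\Big)^{ps/q}\Big(\frac q2\Big)^{2s/q}\,\frac{\Gamma(s)\,\Gamma(2s/q)}{\Gamma(ps/q+1/2)} .
\end{equation}
Binet's formula \cite[\S12.31]{WW} and the duplication formula yield
\[
\Gamma(s)=\sqrt{2\pi}\,s^{s-1/2}e^{-s+\hat b_1(s)},\qquad\Gamma(s+1/2)=\sqrt{2\pi}\,s^se^{-s-\hat b_2(s)},
\]
where
\[
b_1(t)=\frac1{t^2}\Big(\frac t2\coth\frac t2-1\Big)=\sum_{n\ge1}\frac2{t^2+4\pi^2n^2},\qquad b_2(t)=\frac1{t^2}\Big(1-\frac{t/2}{\sinh(t/2)}\Big).
\]
Inserting these expressions in \eqref{eq:lap}, we find
\begin{equation}\label{eq:exp}
\hat T(s)=\frac\pi{\sqrt q}\,\frac{e^{\hat\rho(s)}}s,\qquad\rho(t):=b_1(t)+\frac q2\,b_1\Big(\frac{qt}2\Big)+\frac qp\,b_2\Big(\frac{qt}p\Big).
\end{equation}

\smallskip
\emph{Step 2: bounds on $\rho$.} The function $12b_1(t)$ is the average of $(1+t^2/(4\pi^2n^2))^{-1}$ with weights $6/(\pi^2n^2)$. With the same weights, the average of $1/(4\pi^2n^2)$ is $1/60$. By Jensen's inequality, $(1+t^2/60)^{-1}\le12b_1(t)\le1$. From $1-x^2/6\le x/\sinh x\le(1+x^2/6)^{-1}$ we get $(1+t^2/24)^{-1}\le24b_2(t)\le1$. Since $q^2/240\le1/24$ and $\frac1{12}+\frac q{24}+\frac q{24p}=A$, it follows that
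\begin{equation}\label{eq:rho}
\frac A{1+t^2/24}\le\rho(t)\le A .
\end{equation}

\smallskip
\emph{Step 3: a Volterra equation.} Let $\rho^{*n}$ be the $n$-fold convolution of $\rho$ on $[0,\infty)$. By \eqref{eq:exp} and the injectivity of the Laplace transform,
\[
T(\sigma)=\frac\pi{\sqrt q}\Big(1+\int_0^\sigma\sum_{n\ge1}\frac{\rho^{*n}}{n!}\Big),
\]
where the series converges locally uniformly. Thus $T\in C^1([0,\infty))$ and $\dot T>0$. Since $t\rho^{*n}=n\,(t\rho)*\rho^{*(n-1)}$ for $n\geq2$, we obtain
\[
\sigma\dot T(\sigma)=\sigma\rho(\sigma)T(0)+\int_0^\sigma(\sigma-t)\rho(\sigma-t)\dot T(t)\,dt .
\]
If $\rho$ is replaced by $1$, the right-hand side becomes $\int_0^\sigma T$. So \eqref{eq:T} follows from \eqref{eq:rho}.
\end{proof}

\begin{proposition}\label{prop:mass}
If $p\in(2,p_*]$, then $\dot m>0$ on $(0,\infty)$, and there is $c>0$ such that $\dot m(\sigma)\ge c\sigma$ for small $\sigma$. If $p=p_*$, then $\dot m(0)=0$.
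\end{proposition}

\begin{proof}
Let $M:=\int_0^Tw_\sigma^2$ and $K:=\int_0^T|w_\sigma'|^2$. Writing $K=\int|w'|\,dw$ and using \eqref{eq:fi}, we get $\dot K=\frac q{2p}e^{-\sigma}T$, with $K(0)=0$. The equation gives $\int_0^Tw_\sigma^p=K+M$, so integrating \eqref{eq:fi} yields $(p+2)K=qM-qe^{-\sigma}T$. Setting $R(\sigma):=\int_0^\sigma e^{\sigma-t}T(t)\,dt$, we conclude that
\[
e^\sigma M=T+\frac{p+2}{2p}R,\qquad e^\sigma\dot M=\dot T-\frac q{2p}T .
\]
Since $m=T^{4/q-1}M$, this gives
\begin{equation}\label{eq:mdot}
\frac{2p\,e^\sigma M}{qT}\,\frac{\dot m}m=\frac{\dot T}T\left(\frac{8p}{q^2}+\frac{16-q^2}{q^2}\,\frac RT\right)-1 .
\end{equation}
For $p\le p_*$ we have $q^2<10$ and $A<1/4$. Moreover
\begin{equation}\label{eq:A}
A-\frac{q^2}{8p}=-\frac{2p^2-13p+14}{24p}\ge0,
\end{equation}
with equality at $p=p_*$. As $\dot T(0)=AT(0)$ by \eqref{eq:T}, the last claim follows.

By \eqref{eq:T}, $0<\dot T\le T/4$, so that $T(t)\ge e^{-(\sigma-t)/4}T(\sigma)$ for $t\le\sigma$. We insert this in the lower bound of \eqref{eq:T}, and use
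\[
\frac x{1-e^{-x}}=1+\frac x2+x^2b_1(x)\le1+\frac x2+\frac{x^2}{12}
\]
with $x=\sigma/4$. The result is
\[
\frac{\dot T}T\ge\frac AD,\qquad D:=\Big(1+\frac{\sigma^2}{24}\Big)\Big(1+\frac\sigma8+\frac{\sigma^2}{192}\Big).
\]
The same bound on $T(t)$, and a comparison of Taylor coefficients, give
\[
\frac RT\ge\int_0^\sigma e^{3t/4}dt\ge\sigma+\frac{3\sigma^2}8+\frac{\sigma^3}{24}+\frac{\sigma^4}{576}=8(D-1).
\]
By \eqref{eq:A}, the right-hand side of \eqref{eq:mdot} is therefore at least
\[
\frac1D\Big(1+\frac{16-q^2}p(D-1)\Big)-1=\Big(\frac{16-q^2}p-1\Big)\frac{D-1}D .
\]
Since $16-q^2>6>p$ and $D-1\ge\sigma/8$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seg}]
Let first $\G=[0,1]$, so that $\nu=\pi^2$, and let $p\le p_*$. A non-monotone positive Neumann solution attains almost every value at least twice, so it is not a ground state by \eqref{eq:PS}. Hence, up to sign and reflection, each ground state is constant or one of the $u_\sigma$. By Proposition \ref{prop:mass}, $m$ increases strictly from $m(0)=(\pi^2/q)^{2/q}$. If $\mu\le m(0)$, only the constant is available. If $\mu>m(0)$, then $q\mu^{q/2}>\nu\ge\kappa_p$, so the constant is not a ground state, and at most one $u_\sigma$ has mass $\mu$. This proves uniqueness, and in particular $Z_{p,\G}=\emptyset$.

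Let now $p>p_*$, and take $v=1+s\cos\pi x+\beta s^2\cos2\pi x$. As $s\to0$,
\begin{align*}
\|v'\|_2^2\|v\|_2^q&=\frac{\pi^2s^2}2\Big[1+\Big(4\beta^2+\frac q4\Big)s^2+o(s^2)\Big],\\
\|v\|_p^p-\|v\|_2^p&=\frac{pqs^2}4\Big[1+\Big(\beta^2+\frac{p-1}2\beta+\frac{(p-1)(p-3)}{16}-\frac18\Big)s^2+o(s^2)\Big].
\end{align*}
With $\beta=(p-1)/12$ and $s$ small, this gives
\[
Q_p(v)=\pi^2\Big(1-\frac{2p^2-13p+14}{24}\,s^2+o(s^2)\Big)<\nu .
\]
Hence $Z_{p,\G}\ne\emptyset$ by Proposition \ref{prop:crit}.

Finally, let $\G$ be a circle or a figure-eight with $|\G|=2$. Let $d:\G\to[0,1]$ be the distance from the midpoint of a loop. It is two-to-one outside a finite set. So, for $v\in H^1(0,1)$, the mass, the integral of the $p$-th power and the energy of $v\circ d$ are twice those of $v$. Conversely, let $0\le u\in H^1(\G)$. The function $u^*(2\,\cdot)$ on $[0,1]$ has half the mass of $u$, half the integral of the $p$-th power and, by \eqref{eq:PS}, at most half the energy. Both operations therefore take ground states to ground states, and by \eqref{eq:L} they preserve their frequency. Thus $Z_{p,\G}=2Z_{p,[0,1]}$.
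\end{proof}

\section{Arbitrary edge lengths: proof of Theorem \ref{thm:unif}}\label{sec:unif}

For $\lambda>0$ and $p>2$, the action ground state level is
\[
\JJ_{p,\G}(\lambda):=\inf_{v\ne0}\max_{s>0}\Big(E_p(sv)+\frac\lambda2\|sv\|_2^2\Big)=\frac q{2p}\left(\inf_{v\neq0}\frac{\|v'\|_2^2+\lambda\|v\|_2^2}{\|v\|_p^2}\right)^{p/q}.
\]
We need two results from \cite{D25}, valid on every compact graph. By \cite[Proposition 2.1]{D25}, for $p<6$ the frequency of ground states tends to $0$ as $\mu\to0$, and to $\infty$ as $\mu\to\infty$. By \cite[Proposition 3.2]{D25}, there is $\mu_\G>0$ such that
\begin{equation}\label{eq:asy}
\JJ_{6,\G}(\lambda)-\mu_\G\lambda/2\to0\qquad\text{as }\lambda\to\infty .
\end{equation}
The next lemma recasts the argument of \cite[Section 4]{D25} in a form that survives the collapse of edges.

\begin{lemma}\label{lem:conv}
Let $\G$ be compact. If $p\in(2,6)$ and $Z_{p,\G}=\emptyset$, then $\JJ_{p,\G}$ is convex on $(0,\infty)$. The function $\JJ_{6,\G}$ is not convex on $(0,\infty)$.
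\end{lemma}

\begin{proof}
Every ray $\{sv\}$ contains a function with mass $\mu$. Hence $\JJ_{p,\G}(\lambda)\ge\EE_{p,\G}(\mu)+\lambda\mu/2$ for all $\lambda,\mu>0$. Equality holds if some ground state $u$ has mass $\mu$ and frequency $\lambda$, since then the maximum on the ray of $u$ is attained at $s=1$. If $Z_{p,\G}=\emptyset$, the frequency is a function of $\mu$. This function is continuous, because ground states with converging masses converge in $H^1(\G)$, up to subsequences, to a ground state. So it takes all positive values, and $\JJ_{p,\G}$ is a supremum of affine functions.

Testing with constants gives $\JJ_{6,\G}(\lambda)\le|\G|\lambda^{3/2}/3$, so the function in \eqref{eq:asy} is negative for small $\lambda$. But a convex function tending to zero at infinity is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
(i) Suppose that $Z_{p_n,\G_n}=\emptyset$, where $p_n\to6^-$, $|\G_n|=1$ and $\G_n$ has at most $N$ edges. Along a subsequence, $\G_n=\Gamma_{\ell^n}$ for a fixed $\Gamma$, and $\ell^n_e\to\ell_e\ge0$. Let $\G$ be the compact graph with lengths $\ell_e$, in which the edges with $\ell_e=0$ are contracted to points. We claim that $\JJ_{p_n,\G_n}(\lambda)\to\JJ_{6,\G}(\lambda)$ for every $\lambda>0$. As pointwise limits of convex functions are convex, this contradicts Lemma \ref{lem:conv}.

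Any $v\in H^1(\G)$ can be carried to $\G_n$ by affine changes of variable on the surviving edges, and by constants on the others. This gives $\limsup_n\JJ_{p_n,\G_n}(\lambda)\le\JJ_{6,\G}(\lambda)$.

Conversely, let $v_n$ minimize the quotient defining $\JJ_{p_n,\G_n}(\lambda)$, with $\|v_n\|_{p_n}=1$. These functions are bounded in $H^1$ and, by \eqref{eq:GN}, in $L^\infty$. Up to subsequences and reparametrization, they converge weakly and uniformly on each surviving edge. On a collapsing edge, their oscillation is $O(\sqrt{\ell_e^n})$ and the integral of $|v_n|^{p_n}$ tends to zero. Hence the limit $v$ belongs to $H^1(\G)$ and $\|v\|_6=1$. Lower semicontinuity completes the proof of the claim.

\smallskip
(ii) Let $|\G|=1$ and $r:=l/10$. On a pendant, take $v(x)=\sqrt{3/r}\,(1-x/r)^+$, where $x$ is the distance from the vertex of degree one. If $\G$ has no bridge, take the symmetric tent function of height $\sqrt{3/r}$ supported on an interval of length $r$. In both cases, by \eqref{eq:gap},
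\[
\|v\|_2=1,\qquad\|v'\|_2^2\le\frac{3\nu}{\pi^2r^2},\qquad\|v\|_p^p=c_pr^{1-p/2},\qquad c_p:=\frac{3^{p/2}}{p+1}\ge1 .
\]
Therefore $Q_p(v)<\nu$ provided that
\[
\frac{3pq}{2\pi^2c_p}+\frac{r^2}{c_p}<r^{(6-p)/2}.
\]
The first term increases with $p\in(2,6]$, its logarithmic derivative being at least $\frac16+\frac14+\frac17-\frac12\log3>0$. So the left-hand side is at most $\frac{28}{3\pi^2}+\frac1{100}<\frac{23}{24}$. By assumption, the right-hand side is at least $e^{-1/24}>\frac{23}{24}$. We conclude by Proposition \ref{prop:crit}.
\end{proof}

\section{Uniqueness beyond $p_*$: proof of Theorem \ref{thm:ex}}\label{sec:ex}

We treat $\G_\delta$ as a perturbation of the segment, starting from large masses. Recall that, with $\gamma:=(p+2)/(6-p)>1$, the ground state levels on $\R^+$ and $\R$ are $-e_p\mu^\gamma$ and $-2^{1-\gamma}e_p\mu^\gamma$, where $e_p>0$ is continuous in $p$ (see \cite{AST}). Non-negative minimizing sequences on $\R^+$ converge in $H^1$ to the half-soliton, as follows from \cite{CL} by even reflection.

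\begin{lemma}\label{lem:large}
The sets $Z_{p,\G_\delta}$ are bounded, uniformly for $(p,\delta)$ near $(p_*,0)$.
\end{lemma}

\begin{proof}
Otherwise there are $p_n\to p_*$, $\delta_n\to0$ and $\mu_n\in Z_{p_n,\G_{\delta_n}}$ with $\mu_n\to\infty$. By dilation we obtain positive ground states $u_n,\tilde u_n$ with mass $1$ and frequencies $\lambda_n\ne\tilde\lambda_n$ on $L_n\G_{\delta_n}$, where $L_n\to\infty$. Let $\phi$ be the half-soliton with power $p_*$ and mass $1$, and let $\lambda>0$ be its frequency. Placing a truncation of $\phi$ on a pendant, we see that $E_{p_n}(u_n)\le-e_{p_*}+o(1)$. By \eqref{eq:GN}, $u_n$ is bounded in $H^1$ and in $L^\infty$.

Each of the two pendants contains an interior point where $u_n\le\eta_n:=2L_n^{-1/2}$. These points split $(u_n-\eta_n)^+$ into three pieces, whose energies add up to at most $E_{p_n}(u_n)+O(\eta_n)$. The two outer pieces, with masses $m_1$ and $m_2$, can be seen as functions on $\R^+$. The inner one, with mass $m_3$, vanishes at both cut points and attains almost every value at least twice. By \eqref{eq:PS}, its energy is at least the level on $\R$. Hence
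\[
m_1^\gamma+m_2^\gamma+2^{1-\gamma}m_3^\gamma\ge1-o(1),\qquad m_1+m_2+m_3\le1 .
\]
After reflecting $u_n$ if necessary, this forces $m_1\to1$. The first piece is then, after normalization, a minimizing sequence on $\R^+$. Using \eqref{eq:GN}, we deduce that $u_n-\phi\to0$ on the first pendant and $u_n\to0$ on the rest of the graph, in $L^2$ and in $L^\infty$. By \eqref{eq:L}, $\lambda_n\to\lambda$. The same holds for $\tilde u_n$, again up to reflection.

Set $d_n:=\|u_n-\tilde u_n\|_{H^1}+|\lambda_n-\tilde\lambda_n|$, $f_n:=(u_n-\tilde u_n)/d_n$ and $\theta_n:=(\lambda_n-\tilde\lambda_n)/d_n$. Then
\begin{equation}\label{eq:diff}
-f_n''+\lambda_nf_n-V_nf_n=-\theta_n\tilde u_n,\qquad\int(u_n+\tilde u_n)f_n=0,
\end{equation}
where $V_n$ lies between $(p_n-1)u_n^{p_n-2}$ and $(p_n-1)\tilde u_n^{p_n-2}$. Along a subsequence, $\theta_n\to\theta$, and on the first pendant $f_n$ converges locally uniformly to some $f\in H^1(\R^+)$ with
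\[
-f''+\lambda f-(p_*-1)\phi^{p_*-2}f=-\theta\phi,\qquad f'(0)=0,\qquad\int_0^\infty\phi f=0 .
\]
The $H^1$ solutions of the homogeneous equation are the multiples of $\phi'$, and $\phi''(0)\ne0$. So $f=\theta\,\partial_\lambda\phi$, where the derivative is taken along the family of half-solitons. Their mass has positive derivative in $\lambda$, because $p_*<6$. Thus $\theta=0$ and $f=0$. It follows that $\int V_nf_n^2\to0$, and testing \eqref{eq:diff} with $f_n$ gives $\|f_n\|_{H^1}\to0$. This contradicts $\|f_n\|_{H^1}+|\theta_n|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Write $u=(\mu/|\G_\delta|)^{1/2}v$ and $t=(\mu/|\G_\delta|)^{q/2}$. Ground states correspond to the minimizers of
\[
I(v):=\frac12\int|v'|^2-\frac tp\int(|v|^p-1)\qquad\text{subject to}\qquad\int(v^2-1)=0,
\]
and the positive ones solve $v''+tv^{p-1}=\lambda v$. By Lemma \ref{lem:large}, it suffices to prove their uniqueness up to reflection for $t$ in a fixed interval $[0,t_1]$.

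\smallskip
\emph{Step 1: a fixed function space.} Let $x_1=\pi/4$, $x_2=3\pi/4$ and $\delta=\varepsilon^2$. On the $i$-th loop write $v=v(x_i)+\varepsilon\zeta_i(\cdot/\varepsilon^2)$, with $\zeta_i\in H^1_0(0,1)$. For every continuous $F$,
\begin{equation}\label{eq:eps}
\begin{split}
\int_{\G_\delta}|v'|^2&=\int_0^\pi|v'|^2+\sum_i\int_0^1|\zeta_i'|^2,\\
\int_{\G_\delta}F(v)&=\int_0^\pi F(v)+\varepsilon^2\sum_i\int_0^1F(v(x_i)+\varepsilon\zeta_i).
\end{split}
\end{equation}
We obtain a problem for $(v,\zeta)\in H^1(0,\pi)\times H_0^1(0,1)^2$ that makes sense for all small real $\varepsilon$. It is smooth in all variables and parameters where $v>0$ and $\varepsilon$ is small. It is invariant under the reflection of the graph and under $(\varepsilon,\zeta)\mapsto(-\varepsilon,-\zeta)$.

Let $(t,p,\varepsilon)\to(\bar t,p_*,0)$. Positive minimizers are bounded by \eqref{eq:GN}. By the direct method they converge strongly, up to subsequences, to $(\bar v,0)$, where $\bar v$ is a positive minimizer on the segment. By Theorem \ref{thm:seg} and its proof, $\bar v$ is unique up to reflection, and $\bar v\equiv1$ if and only if $\bar t\le t_0:=1/(p_*-2)$.

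\smallskip
\emph{Step 2: the case $\bar t\ne t_0$.} We claim that $(\bar v,0)$ is a non-degenerate constrained critical point. The variable $\zeta$ decouples at $\varepsilon=0$, so this is a statement about the segment. If $\bar t<t_0$, the Hessian is $\int|f'|^2-q\bar t\int f^2$ on functions with zero mean, and it is coercive.

If $\bar t>t_0$, then $\bar v$ is a rescaling of some $u_\sigma$. Let $H$ be the linearization of \eqref{eq:nls} at $u_\sigma$, with Neumann conditions, normalized so that $H\partial_\lambda u_\sigma=-u_\sigma$ along the branch. The function $\psi=\partial_\sigma w_\sigma$ solves the equation linearized at $w_\sigma$, with $\psi'(0)=0$ and $\psi'(T)=-w_\sigma''(T)\dot T\ne0$. So $H$ is injective. If $Hf=-\theta u_\sigma$ and $\int u_\sigma f=0$, then $f=\theta\,\partial_\lambda u_\sigma$, and $\dot m>0$ gives $\theta=0$. This proves the claim.

By Step 1 and the implicit function theorem, positive minimizers are unique up to reflection for all parameters near $(\bar t,p_*,0)$.

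\smallskip
\emph{Step 3: the case $\bar t=t_0$.} Now the kernel of the constrained Hessian at $(1,0)$ is spanned by $(\cos x,0)$. We perform a Lyapunov--Schmidt reduction. For small $s$ and parameters near $(t_0,p_*,0)$, there is a unique critical point near $(1,0)$ under the further constraint $\frac2\pi\int_0^\pi v\cos x=s$. The value of $I$ at this point is smooth, and even in both $s$ and $\varepsilon$. We can thus write it as a smooth function $g(z,t,p,\delta)$, with $z=s^2$. For $s=0$ the critical point is the constant, so $g=0$ at $z=0$.

By Step 1, every positive minimizer is one of these points, and the corresponding $z$ minimizes $g$ on a small fixed interval $[0,z_0]$. Opposite values of $s$ give reflected functions. Since $g_z(0,t,p,0)=\frac\pi4(1-qt)$, we have $g_{zt}<0$ locally. So there is a smooth function $\tau(z,p,\delta)$ such that $g_z$ has the sign of $\tau-t$. If $\tau$ is strictly increasing in $z\in[0,z_0]$, then $g$ has only one minimum point. We shall prove that
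\begin{equation}\label{eq:tau}
\tau_z=0,\qquad\tau_{zz}>0,\qquad\tau_{z\delta}>0\qquad\text{at }(0,p_*,0).
\end{equation}

This implies the theorem. Indeed, we may assume that $\tau_{zz}>0$ for $z\le z_0$ and $(p,\delta)$ near $(p_*,0)$. Cover $[0,t_1]$ with finitely many of the neighbourhoods found in Steps 2 and 3. We see that $Z_{p,\G_\delta}=\emptyset$ for all $(p,\delta)$ near $(p_*,0)$ such that $\tau_z(0,p,\delta)>0$. By \eqref{eq:tau}, for every small $\delta>0$ this inequality holds at $p=p_*$, and hence for $p$ near $p_*$.

\smallskip
\emph{Step 4: proof of \eqref{eq:tau}.} Here everything is evaluated at $p=p_*$ and $\delta=0$. For $t=\tau(z)$, the critical point $v$ of Step 3 is a Neumann solution of $v''+tv^{p-1}=\lambda v$ on $[0,\pi]$, with $t,\lambda=t_0+O(s^2)$. Matching Fourier coefficients at orders $s^2$ and $s^3$ gives, in $C^1([0,\pi])$,
\begin{equation}\label{eq:v}
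-v'=s\sin x+2\beta_2s^2\sin2x+3\beta_3s^3\sin3x+O(s^4),
\end{equation}
where
\[
\beta_2=\frac{p-1}{12},\qquad 8\beta_3=\frac{p-1}2\beta_2+\frac{(p-1)(p-3)}{24}>0 .
\]
In particular, for small $s>0$ the function $v$ is decreasing. So it is a rescaling of some $u_\sigma$, and $\tau(z)$ is a fixed multiple of $m(\sigma)^{q/2}$. By \eqref{eq:fi}, $\max|w_\sigma'|^2=\frac qp(1-e^{-\sigma})$, so $\sigma$ is comparable with $z$. Proposition \ref{prop:mass} now shows that $\tau(z)-t_0$ is $o(z)$ and is bounded below by a positive multiple of $z^2$. This proves the first two relations in \eqref{eq:tau}.

For the third, set
\[
X(z):=g_\delta(z,\tau(z)),\qquad Y(z):=g_t(z,\tau(z)),\qquad K(z):=\int_0^\pi|v'|^2 ,
\]
and $F(v):=\frac\lambda2(v^2-1)-\frac\tau p(v^p-1)$. The derivative of a constrained critical value with respect to a parameter is that of the Lagrangian. Applying this to $t$, and to $\varepsilon$ in \eqref{eq:eps} (dividing by $2\varepsilon$ and letting $\varepsilon\to0$), we find
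\[
Y=-\frac1p\int_0^\pi(v^p-1),\qquad X=F(v(x_1))+F(v(x_2)).
\]
The quantity $\frac12|v'|^2-F(v)$ is constant on $[0,\pi]$, and its integral is $\frac12K-\tau Y$. Hence
\[
X=\frac12\big(v'(x_1)^2+v'(x_2)^2\big)-\frac1\pi(K-2\tau Y).
\]
Moreover, $\frac12K+\tau Y=g(z,\tau(z))$ vanishes at $z=0$ and has derivative $Y\tau_z=O(z^2)$. So both $2\tau Y$ and $2t_0Y$ equal $-K+O(z^3)$. By \eqref{eq:v},
\[
\frac2\pi K=z+4\beta_2^2z^2+O(z^3),\qquad\frac12\big(v'(x_1)^2+v'(x_2)^2\big)=\frac z2+(4\beta_2^2+3\beta_3)z^2+O(z^3).
\]
Therefore
\[
X=-\frac z2+3\beta_3z^2+O(z^3),\qquad\frac{2t_0}\pi Y=-\frac z2-2\beta_2^2z^2+O(z^3).
\]
Since $g_{t\delta}$, $g_{tt}$ and $\tau_z$ are all $O(z)$, along $t=\tau(z)$ we have $X'=g_{z\delta}+O(z^2)$ and $Y'=g_{zt}+O(z^2)$. We conclude that
\[
\tau_\delta(z)=-\frac{g_{z\delta}}{g_{zt}}=-\frac{2t_0}\pi\,\frac{1-12\beta_3z}{1+8\beta_2^2z}+O(z^2).
\]
Thus $\tau_{z\delta}(0)=\frac{2t_0}\pi(12\beta_3+8\beta_2^2)>0$, which completes the proof.
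\end{proof}

\end{document}
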